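\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}\numberwithin{theo}{section}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\bf Sharp rates of normal approximation\\ for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case rate of normal convergence, in the Kolmogorov distance, for sums of stabilizing scores of marked Poisson and binomial point processes. The underlying space is any semi-metric measure space with volume growth at most $r^\gamma$. Suppose that the scores have bounded $p$th moments and are determined by the points within rescaled distance $r$, up to an error probability of order $r^{-a}$. If the variance has the order of the intensity $s$, then the rate is $s^{-\min\{\delta_*,1\}/2}$, where $\delta_*=(1-2/p-\gamma/a)/(1/p+\gamma/a)$ is assumed positive. An additional factor $(\log s)^{1-3/p}$ appears when $\delta_*=1$. We give matching lower bounds in all cases. Our upper bounds also cover surface order scaling and need no assumption on the growth of the variance. In particular, the Berry--Esseen bounds of Lachi\`eze-Rey, Schulte and Yukich for exponentially stabilizing scores, proved under moments of order greater than four, hold under moments of any order $p>3$. We show that they fail for $p=3$.
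\end{abstract}

\section{Introduction}

Let $\Q$ be a $\sigma$-finite measure on a space $\XX$ carrying a semi-metric $\dd$. Write $\cP_s$ for a Poisson process with intensity measure $s\Q$ and, if $\Q(\XX)=1$, write $\X_n$ for a sample of $n$ independent points with law $\Q$. The points may carry independent marks. Many statistics in stochastic geometry have the form
\begin{equation}\label{H}
H_s:=\sum_{x\in\cP_s}\xi_s(x,\cP_s)\qquad\text{or}\qquad H_n':=\sum_{x\in\X_n}\xi_n(x,\X_n),
\end{equation}
where the score of $x$ is usually determined by the points near $x$. We study how far their standardized versions are from a standard Gaussian variable $N$ in the distance
$$
d_K(Y,N):=\sup_{t\in\mathbb R}|\Prob(Y\le t)-\Prob(N\le t)|.
$$
The benchmark is a sum $S_n$ of $n$ independent variables with bounded moments of order $2+\delta$, $\delta\in(0,1]$, for which this distance is $O(n/(\Var S_n)^{1+\delta/2})$.

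Building on the Malliavin--Stein bounds of \cite{LPS} and on \cite{LRP}, Lachi\`eze-Rey, Schulte and Yukich \cite[Theorem 2.1]{LSY} proved that
\begin{equation}\label{LSY}
d_K\bigg(\frac{H_s-\E H_s}{\sqrt{\Var H_s}},N\bigg)\le C\bigg(\frac{\sqrt{I_{K,s}}}{\Var H_s}+\frac{I_{K,s}}{(\Var H_s)^{3/2}}+\frac{I_{K,s}^{5/4}+I_{K,s}^{3/2}}{(\Var H_s)^2}\bigg),
\end{equation}
together with a similar bound for $H_n'$. Here $I_{K,s}$ is an effective number of non-vanishing scores. They assume that the scores stabilize exponentially fast and have bounded moments of some order greater than four, even after seven arbitrary points are inserted.

These hypotheses have since been relaxed in several directions. The papers \cite{BM,SBP} treat more flexible notions of stabilization, still with more than four moments. For Poisson input, Trauthwein \cite{Tr} works with moments of order $p\in(2,4]$ of the difference operators. In her volume order applications this gives the rate $s^{-(1-2/p)}$, whose optimality she leaves open. Trauthwein and Yukich \cite{TY} obtain the rate $s^{-1/2}$ for Poisson input under fifth moments and a weak form of localization, whose error must be integrable when raised to the power $1/240$. Cong, Xia and Yukich \cite{CXY} allow dependent input on $\mathbb R^d$ and need only $p>3$ moments. Their bounds are in the Wasserstein distance, and they lose a factor $(\log s)^{3d}$ under exponential stabilization and a power of $s$ under polynomial stabilization. Third moments are known to suffice under bounded local dependence \cite{CS} and for weakly dependent stationary sequences \cite{J16,J26}.

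Our first goal is to find the moment condition that \eqref{LSY} really requires. The benchmark suggests third moments. We show that any $p>3$ suffices, for both types of input, and that the right-hand side of \eqref{LSY} may be replaced by its middle term. At $p=3$ the conjectured bound is false: the error can be as large as $s^{-1/2}(\log s)^2$.

Our second goal is to cover the whole range of moments and of polynomial stabilization. Theorem \ref{main} gives an upper bound for each pair of exponents with $\delta_*>0$, and Theorem \ref{lower} shows that each of the resulting rates is attained. On $[0,1]^d$ the rate $s^{-1/2}$ holds throughout the class if and only if
$$
\frac3p+\frac{2d}{a}<1 .
$$

The proof uses characteristic functions instead of Malliavin--Stein bounds. We split each score into terms of dyadic range, as in the multilevel dependence structures of \cite{Fi}. We then derive a differential equation for the characteristic function in the manner of Tikhomirov \cite{Ti}, using the expansion of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}. The main step is to show that its error terms decay rapidly in the frequency (Lemma \ref{decay}). For this we condition on the points outside many well separated blocks. Such conditioning is classical, see for instance \cite{GH,J16}; here the blocks are built by ball carving \cite{LS} with respect to the distribution of the variance over $\XX$. Binomial input is treated through Bartlett's formula \cite{Ba}.

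Section \ref{sec:main} states the results. Section \ref{sec:local} contains the estimates for local sums, Section \ref{sec:proof} proves the upper bounds and Section \ref{sec:lower} the lower bounds. Section \ref{sec:appl} gives an application.

\section{Main results}\label{sec:main}

Throughout, $\dd$ is measurable and symmetric, vanishes on the diagonal and satisfies the triangle inequality. Balls $B(x,r)$ are closed. Our only assumption on the space is that, for some $\kappa,\gamma>0$,
\begin{equation}\label{growth}
\Q(B(x,r))\le\kappa r^\gamma,\qquad x\in\XX,\ r\ge0 .
\end{equation}
This follows from the growth condition of \cite{LSY}; see Lemma 4.1(a) there. Marks are i.i.d.\ in an arbitrary probability space and are suppressed from the notation. Scores are measurable functions of a marked point and a marked configuration.

We treat both inputs at once. Either $\eta=\cP_s$ and $H=H_s$, or $\eta=\X_n$, $s=n$ and $H=H'_n$. For $x\in\XX$, equipped with an independent mark, let $\eta_x$ be $\cP_s\cup\{x\}$ or $\X_{n-1}\cup\{x\}$, respectively, and put $\xi_x:=\xi_s(x,\eta_x)$. Let $\F_{x,r}$ be generated by the marked points of $\eta_x$ in $B(x,s^{-1/\gamma}r)$. Let $\xi'_{x,r}$ be a conditionally independent copy of $\xi_x$ given $\F_{x,r}$, obtained by resampling the points outside this ball. We assume that, for some $p>2$ and $a>0$,
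\begin{align}
\E|\xi_x|^p&\le C_p, && x\in\XX,\label{mom}\\
\Prob(\xi_x\ne\xi'_{x,r})&\le C_{stab}\,r^{-a}, && x\in\XX,\ r\ge1 .\label{stab}
\end{align}
If $\xi_x$ agrees with some $\F_{x,r}$-measurable variable outside an event of probability $\varepsilon$, then the left-hand side of \eqref{stab} is at most $2\varepsilon$. So \eqref{stab} follows from polynomial stabilization in the sense of \cite{PY}, and also from the polynomial probabilistic stabilization of \cite{CXY}. Neither condition involves inserted points.

For $\theta\ge0$, with the convention $0^0=0$, define
$$
I_\theta:=s\int_\XX\Prob(\xi_x\ne0)^\theta\,\Q(dx)\ \le\ s\Q(\XX).
$$
We always assume that $I_\theta<\infty$ and $\Var H>0$, and we write $\widehat H:=(H-\E H)/\sqrt{\Var H}$.

\begin{theo}\label{main}
Let the input be Poisson or binomial and assume \eqref{growth}--\eqref{stab}. Let $\delta\in(0,1]$ and $\theta\ge0$ satisfy
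\begin{equation}\label{cond}
\frac{2+\delta}{p}+\frac{(1+\delta)\gamma}{a}+\theta\le1 .
\end{equation}
Put $\chi(y):=(\log(2+y))^{1-3/p}$ if $\delta=1$ and equality holds in \eqref{cond}, and put $\chi:=1$ in all other cases. Then $\Var H\le CI_\theta$ and
\begin{equation}\label{bound}
d_K(\widehat H,N)\le C\,\chi\big(\sqrt{\Var H}\big)\,\frac{I_\theta}{(\Var H)^{1+\delta/2}},
\end{equation}
where $C$ depends only on $\kappa,\gamma,p,a,\delta,\theta,C_p$ and $C_{stab}$.
\end{theo}

In \cite{LSY}, a \emph{radius of stabilization} is a measurable map $R=R_s(x,\mathcal M\cup\{x\})$ such that
$$
\xi_s\big(x,(\mathcal M\cup\{x\}\cup\mathcal A)\cap B(x,R)\big)=\xi_s(x,\mathcal M\cup\{x\}\cup\mathcal A)
$$
for all configurations $\mathcal M$ and all sets $\mathcal A$ of at most seven marked points. The scores are \emph{exponentially stabilizing} if $\Prob(R\ge r)\le C\exp(-c(s^{1/\gamma}r)^\alpha)$ for some $C,c,\alpha>0$, uniformly in $x$ and $s$, when $\mathcal M=\cP_s$, respectively $\mathcal M=\X_{n-8}$ with $n\ge9$.

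\begin{coro}\label{coro}
Let the input be Poisson or binomial and assume \eqref{growth}.
\begin{itemize}
\item[(a)] Suppose that the scores are exponentially stabilizing and satisfy \eqref{mom}. Let $\delta\in(0,1]$ and $0\le\theta<1-(2+\delta)/p$. Then $d_K(\widehat H,N)\le CI_\theta/(\Var H)^{1+\delta/2}$. In particular, if $p>3$, $\theta<1-3/p$ and $I_\theta=O(\Var H)$, then $d_K(\widehat H,N)=O(1/\sqrt{\Var H})$.
\item[(b)] Under the hypotheses of \cite[Theorem 2.1]{LSY} we have $d_K(\widehat H,N)\le CI_{K,s}/(\Var H)^{3/2}$.
\end{itemize}
\end{coro}

For $\theta=0$, condition \eqref{cond} reads $\delta\le\delta_*$, where
$$
\delta_*:=\frac{1-2/p-\gamma/a}{1/p+\gamma/a}.
$$
Thus, if $\delta_*>0$, $\Q(\XX)<\infty$ and $\Var H=\Omega(s)$, Theorem \ref{main} gives $d_K(\widehat H,N)=O(\mathcal R(s))$ with
$$
\mathcal R(s):=\begin{cases}s^{-\delta_*/2}&\text{if }0<\delta_*<1,\\ s^{-1/2}(\log s)^{1-3/p}&\text{if }\delta_*=1,\\ s^{-1/2}&\text{if }\delta_*>1.\end{cases}
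$$
None of these rates can be improved.

\begin{theo}\label{lower}
Let $\Q$ be the uniform measure on $\XX=[0,1]^d$, $d\ge1$, and let $\gamma=d$. The following holds for Poisson and for binomial input, with some $c>0$ and for all large $s$.
\begin{itemize}
\item[(a)] If $\delta_*>0$, there are scores satisfying \eqref{mom} and \eqref{stab} uniformly in $s$, with $\Var H=\Theta(s)$ and $d_K(\widehat H,N)\ge c\,\mathcal R(s)$.
\item[(b)] If $2<p\le3$, there are exponentially stabilizing scores with uniformly bounded $p$th moments, also after the insertion of arbitrary points, such that $\Var H=\Theta(s)$ and
$d_K(\widehat H,N)\ge c\,s^{1-p/2}(\log s)^{p-1}$.
\end{itemize}
\end{theo}

\noindent{\em Remarks.} (i) {\em Surface order scaling.} Suppose, as in \cite{LSY}, that $\Prob(\xi_x\ne0)$ decays exponentially in a power of $s^{1/\gamma}\dd(x,K)$ for some $K\subset\XX$. For $\theta>0$, the quantity $I_\theta$ is then bounded by an integral of the same form as $I_{K,s}$. Hence the volume order and surface order rates of \cite[Theorem 2.3]{LSY} remain valid whenever $3/p+2\gamma/a<1$.

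\smallskip\noindent(ii) {\em Comparison with existing rates.} For exponentially stabilizing scores with $p\in(2,4)$ moments and volume order variance, Corollary \ref{coro} gives the rate $s^{-1/2}$ if $p>3$, and every rate $s^{-\delta/2}$ with $\delta<p-2$ if $p\le3$. For such sums this improves on the rate $s^{-(1-2/p)}$ of \cite{Tr}. For Poisson input, Theorem \ref{main} gives a Kolmogorov counterpart of the Wasserstein bounds of \cite{CXY} under probabilistic stabilization, with the exact rates.

\smallskip\noindent(iii) {\em What is not claimed.} Theorem \ref{lower}(a) concerns the class defined by \eqref{stab}. We do not decide whether a smaller $a$ suffices for scores determined by a stopping ball. Nor do we determine the exact logarithmic factor in part (b). Finally, our lower bounds have $\Var H$ of order $I_\theta$. The Poisson bound of \cite{TY} has the form $\sqrt I/\Var H$, which is smaller than \eqref{bound} if the variance is of lower order than $I$. It requires fifth moments, and it also covers spaces that violate \eqref{growth}.

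\section{Bounds for local sums}\label{sec:local}

In Sections \ref{sec:local} and \ref{sec:proof}, the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, and the small constants $c$, depend only on the parameters listed in Theorem \ref{main}. We write $\ii$ for the imaginary unit and $\bar F:=F-\E F$. We put $\lambda:=s\Q$ and replace $\dd$ by $s^{1/\gamma}\dd$, so that $\lambda(B(x,r))\le\kappa r^\gamma$. This bound will be used only for $r\ge1$. Passing to $\XX\times[0,1]$ if necessary, we may assume that $\lambda$ is non-atomic. Let
$$
h(x):=\Prob(\xi_x\ne0),\quad w:=h^\theta,\quad I:=I_\theta=\int w\,d\lambda,\quad r_k:=2^k,\quad v_k:=r_k^\gamma,\quad\rho_k:=r_k^{-a},
$$
and $b:=a/(\gamma p)$. Condition \eqref{cond} says that, for all $q$,
\begin{equation}\label{expo}
\rho_k^{1-\theta-q/p}=v_k^{-1-\delta-b(2+\delta-q)-\varepsilon_0},
\end{equation}
where $\varepsilon_0\ge0$ vanishes only if equality holds in \eqref{cond}. Expectations of quantities attached to a fixed $x$ refer to $\eta_x$. For both inputs, $\E\sum_{x\in\eta}f(x,\eta)=\int\E f(x,\eta_x)\lambda(dx)$.

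A \emph{local sum} is a functional
$$
F=\sum_{x\in\eta}\sum_{k\ge0}\zeta_k(x,\eta),
$$
where the term $\zeta_k(x)=\zeta_k(x,\eta)$ of \emph{level} $k$ depends only on $x$ and the marked points in $B(x,r_k)$. Put $Z(x):=\sum_k|\zeta_k(x)|$. We call $F$ \emph{regular} if, for all $x$ and $k$,
\begin{equation}\label{reg}
\|Z(x)\|_p\lesssim1,\qquad\Prob(Z(x)\ne0)\lesssim h(x),\qquad\Prob(\zeta_k(x)\ne0)\lesssim\rho_k .
\end{equation}

\begin{lemm}\label{decomp}
Let a score $\xi$ satisfy \eqref{mom}, \eqref{stab} and $\Prob(\xi_x\ne0)\lesssim h(x)$. There are $\F_{x,r_k}$-measurable variables $\hat\xi_k(x)$ with $\Prob(\hat\xi_k(x)\ne\xi_x)\lesssim\rho_k$ such that $\zeta_k:=\hat\xi_k-\hat\xi_{k-1}$, where $\hat\xi_{-1}:=0$, defines a regular local sum. It equals $\sum_{x\in\eta}\xi(x,\eta)$ almost surely. If $\xi_x$ is $\F_{x,r_k}$-measurable, then $\zeta_l(x)=0$ for $l>k$.
\end{lemm}

\begin{proof}
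Fix $x$, drop it from the notation and write $\F_k:=\F_{x,r_k}$. Let $\pi_k$ be the largest mass of an atom of the conditional law of $\xi$ given $\F_k$. If $\pi_k>2/3$, let $\hat\xi_k$ be this atom. It is then the conditional median, so there is no measurability issue. Otherwise let $\hat\xi_k:=\hat\xi_{k-1}$. We have
$$
\Prob(\xi\ne\hat\xi_k\mid\F_k)\le3(1-\pi_k)\le3\Prob(\xi\ne\xi'_{x,r_k}\mid\F_k).
$$
Hence $\Prob(\xi\ne\hat\xi_k)\lesssim\rho_k$. This gives the third bound in \eqref{reg} and shows that almost surely $\hat\xi_k=\xi$ for all large $k$. If $Z\ne0$, then $\Prob(\xi\ne0\mid\F_k)>2/3$ for some $k$, so Doob's maximal inequality gives the second bound.

For the first bound, let $E_k$ be the event that $\zeta_k\neq0$ and $\zeta_l=0$ for all $l>k$. These events are disjoint, and $\xi=\hat\xi_k$ on $E_k$. On $\{\zeta_k\ne0\}$ the martingale $\Prob(\xi\ne\hat\xi_k\mid\F_l)$, $l\ge k$, starts below $1/3$, and a later change of value forces it above $2/3$. By Doob's inequality, $\Prob(E_k\mid\F_k)\ge1/2$ on this event. Therefore
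$$
Z\le2\sum_k|\hat\xi_k|\one\{\zeta_k\ne0\}\le4\sum_k\E\big[|\xi|\one_{E_k}\mid\F_k\big].
$$
The dual Doob inequality $\|\sum_k\E[f_k\mid\F_k]\|_p\le p\|\sum_kf_k\|_p$ for $f_k\ge0$ (see \cite{BDG}) yields $\|Z\|_p\le4p\|\xi\|_p$. The last assertion is clear from the construction.
\end{proof}

For the rest of this section $\eta$ is a Poisson process. For a regular local sum put
$$
g_k:=\rho_k^{-1/p},\qquad Z_k:=g_k\one\{\zeta_k\ne0\}+Z\one\{Z>g_k\},\qquad\sN_k(x):=\eta(B(x,4r_k))+v_k .
$$
For all points $x$ and $y$,
\begin{equation}\label{dom}
\zeta_k(x)\ne0\quad\Longrightarrow\quad\max\{g_k,Z(x),Z(y)\}\le Z_k(x)+Z_k(y).
\end{equation}

\begin{lemm}\label{onepoint}
If $q\ge1$, $q/p+\theta<1$ and $0\le m\le3$, then
$$
\E[Z_k(x)^q\sN_k(x)^m]\lesssim w(x)\,v_k^{m-1-\delta-b(2+\delta-q)-\varepsilon_0}.
$$
\end{lemm}

\begin{proof}
We have $\|Z_k\|_p\lesssim1$ and $\Prob(Z_k\ne0)\lesssim\min\{h,\rho_k\}$. By H\"older's inequality, $\E Z_k^q\lesssim w\rho_k^{1-\theta-q/p}$. Let $1/q'=1-\theta-q/p$. For a large constant $C$, H\"older's inequality and the Poisson tail bound give
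\begin{equation}\label{crowd}
\E[Z_k^q\sN_k^m;\sN_k>Cv_k]\le\|Z_k\|_p^q\,\Prob(Z\ne0)^\theta\,\big\|\sN_k^m\one\{\sN_k>Cv_k\}\big\|_{q'}\lesssim we^{-v_k}.
\end{equation}
Now use \eqref{expo}.
\end{proof}

Let $\II:=\XX\times\{0,1,\dots\}$. For $i=(x,k)\in\II$ put $B_i:=B(x,r_k)$, $|i|:=k$ and $\sN_i:=\eta(B_i)+v_k$. For $j=(y,l)$ write $i\sim j$ if $\dd(x,y)\le r_k+r_l$; otherwise $B_i$ and $B_j$ are disjoint. To a local sum $F$ we attach the random measures
$$
\Xi^0:=\sum_{x\in\eta}\sum_k\zeta_k(x)\delta_{(x,k)},\qquad\Theta^0:=|\Xi^0|,\qquad\Xi_F:=\Xi^0-\E\Xi^0,\qquad\Theta_F:=\Theta^0+\E\Theta^0
$$
on $\II$. Then $\bar F=\Xi_F(\II)$, $|\Xi_F|\le\Theta_F$ and $\E\Theta_F\le2\Theta_F$. If $\lambda(\XX)<\infty$, the number of points $|\eta|$ is the local sum with $\zeta_0=1$, and we denote its measure $\Theta_{|\eta|}$ by $\Theta_1$.

Let $F'$ and $S$ be local sums and $\mu:=\E[\Xi_{F'}\otimes\Xi_S]$. Suppose that $f_i$ depends only on the points outside $B_i$, and $f_{ij}$ only on those outside $B_i\cup B_j$. By the Mecke formula \cite[Chapter 4]{LP},
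\begin{equation}\label{indep}
\E\int f_i\,\Xi_{F'}(di)=0,\qquad\E\iint f_{ij}\,\Xi_{F'}(di)\Xi_S(dj)=\iint\E f_{ij}\,\mu(di,dj),
\end{equation}
whenever the integrals converge absolutely. Likewise, $\mu$ is concentrated on $\{i\sim j\}$, and its total mass is $\Cov(F',S)$.

Let $\omega(y):=y^2/(1+y)$. This function is increasing and convex, $\omega(y)\asymp y\min\{1,y\}$, and $\omega(y)\le y^{1+\beta}$ for $\beta\in[0,1]$. The role of the Lyapunov ratio is played by
$$
\Lambda(\Theta):=\E\int\omega(Y_i)\,\Theta(di),\qquad Y_i:=\Theta(\{j:j\sim i\}).
$$

\begin{lemm}\label{lyap}
Let $F$ be regular, $0\le m\le2$ and $\alpha,\alpha'\ge0$. Then
\begin{align}
\E\int_{|i|=k}\sN_i^m\,\Theta_F(di)&\lesssim Iv_k^{m-1-\delta-b},\label{one}\\
\E\iint_{i\sim j,\ \max\{|i|,|j|\}=k}(\sN_i+\sN_j)^m\,\Theta_F(di)\Theta_F(dj)&\lesssim Iv_k^{m-\delta-b\delta},\label{two}\\
\Lambda(\alpha\Theta_F+\alpha'\Theta_1)&\lesssim I\alpha^{2+\delta}\chi(1/\alpha)+\lambda(\XX)\,\alpha'^{\,2+\delta}.\label{three}
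\end{align}
If $\lambda(\XX)=\infty$, the terms containing $\alpha'$ are omitted.
\end{lemm}

\begin{proof}
Let $\eta',\eta''$ be independent copies of $\eta$. Represent $\Theta_F$ as $\E[\Theta^0(\eta)+\Theta^0(\eta')\mid\eta]$ in the variable $i$ and as $\E[\Theta^0(\eta)+\Theta^0(\eta'')\mid\eta]$ in the variable $j$, and do the same for $\Theta_1$. By Jensen's inequality it suffices to prove the bounds for $\Theta^0(\eta)+\Theta^0(\eta')+\Theta^0(\eta'')$. This is the measure $\Theta^0$ of a regular local sum over the superposition of the three processes, with the origin of a point as an extra mark. So we may replace each $\Theta$ by $\Theta^0$.

Now \eqref{one} follows from Lemma \ref{onepoint} with $q=1$. The pairs in \eqref{two} located at $x$ and $y$ satisfy $\dd(x,y)\le2r_k$ and $\sN_i+\sN_j\le2\min\{\sN_k(x),\sN_k(y)\}$. By \eqref{dom}, their total mass is at most
\begin{equation}\label{pair}
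|\zeta_k(x)|Z(y)+Z(x)|\zeta_k(y)|\lesssim Z_k(x)^2+Z_k(y)^2 .
\end{equation}
Thus the double integral is $\lesssim\sum_{x\in\eta}Z_k(x)^2\sN_k(x)^{1+m}$, and Lemma \ref{onepoint} gives \eqref{two}.

We prove \eqref{three} first for $\alpha'=0$. Let $Y_{i,k}:=\Theta^0(\{j\sim i:|j|\le k\})$ if $k\ge|i|$, and $Y_{i,k}:=0$ otherwise. For any $J\ge-1$ and $\beta\in[0,1]$,
$$
\omega(\alpha Y_i)\lesssim\alpha^{1+\beta}\sum_{k\le J}(Y_{i,k}-Y_{i,k-1})Y_{i,k}^\beta+\alpha\sum_{k>J}(Y_{i,k}-Y_{i,k-1}).
$$
The increment $Y_{i,k}-Y_{i,k-1}$ collects the pairs whose larger level is $k$. For $i$ located at $x$, let $M(x)$ be the number of points in $B(x,2r_k)$ and $Z_k^*(x)$ the average of $Z_k$ over them. Then $Y_{i,k}\le M(x)(g_k+Z_k^*(x))$. By \eqref{dom} and \eqref{pair},
\begin{align*}
\int(Y_{i,k}-Y_{i,k-1})Y_{i,k}^\beta\,\Theta^0(di)&\lesssim\sum_{x,y\in\eta:\,\dd(x,y)\le2r_k}M(x)^\beta\big(Z_k(x)^{2+\beta}+Z_k(y)^{2+\beta}+Z_k^*(x)^{2+\beta}\big)\\
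&\lesssim\sum_{x\in\eta}Z_k(x)^{2+\beta}\sN_k(x)^{1+\beta}.
\end{align*}
The last step uses Jensen's inequality for $Z_k^*$, and $M(x)\le\sN_k(y)$ for $\dd(x,y)\le2r_k$. Let $A_k(\beta)$ be the expectation of the last sum. We obtain
$$
\Lambda(\alpha\Theta^0)\lesssim\alpha^{2+\beta}\sum_{k\le J}A_k(\beta)+\alpha^2\sum_{k>J}A_k(0),\qquad A_k(\beta)\lesssim Iv_k^{(1+b)(\beta-\delta)-\varepsilon_0},
$$
where the second bound holds if $(2+\beta)/p+\theta<1$. For $\alpha\ge1$ take $J=-1$. For $\alpha<1$ choose $J$ with $v_J^{1+b}\asymp1/\alpha$, so that the second term is $O(I\alpha^{2+\delta})$. The first term is also $O(I\alpha^{2+\delta})$ if $\delta<1$, by taking $\beta$ slightly larger than $\delta$. The same is true if $\delta=1$ and $\varepsilon_0>0$, by taking $\beta=1$.

Suppose that $\delta=1$ and $\varepsilon_0=0$, so that $v_k^2=\rho_k^{-(1-\theta-3/p)}$. The pathwise estimates above hold for any thresholds $g_k$. For $k\le J$ we now use $g_k=(\ell\rho_k)^{-1/p}$ with $\ell:=J+1$. Then \eqref{crowd} remains valid, and
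$$
v_k^2g_k^3\,\Prob(\zeta_k\ne0)\lesssim\ell^{-3/p}w,\qquad\sum_{k\le J}v_k^2Z^3\one\{Z>g_k\}\lesssim Z^3(\ell Z^p)^{1-\theta-3/p}.
$$
Since $\E Z^{p(1-\theta)}\lesssim w$, we get $\sum_{k\le J}A_k(1)\lesssim I\ell^{1-3/p}\lesssim I\chi(1/\alpha)$.

For $\alpha'>0$, let $Y^F_i$ and $Y_i^1$ correspond to $\Theta_F$ and $\Theta_1$. Three further terms arise. By \eqref{one}, $\E\int(Y_i^1)^{1+\delta}\Theta_F(di)\lesssim I$. Clearly $\E\int(Y_i^1)^{1+\delta}\Theta_1(di)\lesssim\lambda(\XX)$. For $\E\int(Y_i^F)^{1+\delta}\Theta_1(di)$ we apply Minkowski's inequality to the sum over the levels in $Y_i^F$. Level $k$ alone contributes at most $\E\sum_{y\in\eta}Z_k(y)^{1+\delta}\sN_k(y)^{1+\delta}\lesssim Iv_k^{-b}$, so this term is $O(I)$. As $I\le\lambda(\XX)$, Young's inequality completes the proof.
\end{proof}

By \eqref{two}, $\Var F\lesssim I$. Applying this to the scores $\zeta_k\one_A$, with $h\one_A$ in place of $h$, we see that the part $F_A$ of $F$ contributed by the points $x\in A$ satisfies
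\begin{equation}\label{varA}
\Var F_A\lesssim\lambda(A).
\end{equation}

\begin{lemm}\label{expand}
Let $\Theta$ be a random measure on $\II$ with $\E\Theta\le2\Theta$, $\E\Theta(\II)<\infty$ and $\E\int Y_i\,\Theta(di)<\infty$. Let $F'$ and $S$ be local sums with $|\Xi_{F'}|\lesssim\Theta$ and $|\Xi_S|\lesssim y\Theta$, where $y\ge0$. For every countable measurable partition $\mathcal W$ of $\XX$ there are random variables $G_W$, $W\in\mathcal W$, such that
$$
\E\big[\bar F'e^{\ii\bar S}\big]=\ii\Cov(F',S)\,\E e^{\ii\bar S}+\sum_{W}\E\big[G_We^{\ii\bar S}\big],\qquad\sum_W\E|G_W|\lesssim y(1+y)\Lambda(\Theta).
$$
If all levels of $F'$ and $S$ have $r_k\le\Delta$, then $G_W$ depends only on the points within distance $5\Delta$ of $W$.
\end{lemm}

\begin{proof}
Put $T_i:=\Xi_S(\{l:l\sim i\})$ and $T_{ij}:=\Xi_S(\{l:l\sim i\text{ or }l\sim j\})$. Then $\bar S-T_i$ depends only on the points outside $B_i$, and $\bar S-T_{ij}$ only on those outside $B_i\cup B_j$. By \eqref{indep},
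\begin{gather*}
\E\big[\bar F'e^{\ii\bar S}\big]=\E\Big[e^{\ii\bar S}\int(1-e^{-\ii T_i})\,\Xi_{F'}(di)\Big],\\
\E\Big[e^{\ii\bar S}\iint_{i\sim j}e^{-\ii T_{ij}}\,(\Xi_{F'}\otimes\Xi_S-\mu)(di,dj)\Big]=0 .
\end{gather*}
Since $\int T_i\,\Xi_{F'}(di)=\iint_{i\sim j}\Xi_{F'}(di)\Xi_S(dj)$, the asserted identity holds with
$$
G_W:=\int(1-e^{-\ii T_i}-\ii T_i)\,\Xi_{F'}(di)+\ii\iint_{i\sim j}(1-e^{-\ii T_{ij}})\,(\Xi_{F'}\otimes\Xi_S-\mu)(di,dj),
$$
where $i$ ranges over the indices located in $W$. The first integrand is $O(\omega(yY_i))$. The second is $O(\min\{1,yY_i\}+\min\{1,yY_j\})$. Its expected modulus obeys the same bound for every realization of $\Theta$, because $\E Y_i\le2Y_i$. Moreover $|\mu|\lesssim y\,\E[\Theta\otimes\Theta]$. Using the symmetry in $i$ and $j$, we obtain
$$
\sum_W\E|G_W|\lesssim\E\int yY_i\min\{1,yY_i\}\,\Theta(di)\lesssim y(1+y)\Lambda(\Theta).
$$
The last assertion follows from the formula for $G_W$.
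\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{coro}}\label{sec:proof}

In the proof of Theorem \ref{main}, the symbols $\Prob,\E,\Var$ refer to Poisson input and $\Prob',\E',\Var'$ to binomial input. Since $\X_n$ is $\cP_n$ conditioned on $|\eta|=n$, we have Bartlett's formula
\begin{equation}\label{bartlett}
\E'f=\frac1{2\pi\Prob(|\eta|=n)}\int_{-\pi}^\pi\E\big[fe^{\ii u(|\eta|-n)}\big]\,du,\qquad\Prob(|\eta|=n)\asymp n^{-1/2}.
\end{equation}

\subsection{Binomial input}

In this subsection the hypotheses hold for $\X_n$, and $n$ is larger than a suitable constant. Note that $I\le n$. Fix $\varepsilon\in(0,1/8]$ with $(1-\varepsilon)(1+\delta+b\delta)\ge1+\delta$, and let $k_1$ be the largest $k$ with $v_k\le n^{1-\varepsilon}$.

Let $B=B(x,r_{k_1})$, so that $\lambda(B)\le n/4$. At a configuration of $m$ points, the law of $\X_{n-1}\cap B$ has density
\begin{equation}\label{density}
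\Prob(\cP_n(B^c)=n-1-m)\big/\Prob(|\cP_n|=n-1)
\end{equation}
with respect to that of $\cP_n\cap B$. By Stirling's formula this density is $\lesssim1$ for all $m$, and it is $\gtrsim1$ if $|m-\lambda(B)|\le\sqrt n+1$.

\begin{lemm}\label{transfer}
There is a local sum $F$ with levels at most $k_1$, regular for $\cP_n$, such that $\E'|H-F|\lesssim In^{-1-\delta}$ and $\E'(H-F)^2\lesssim In^{-\delta}$.
\end{lemm}

\begin{proof}
Take $\hat\xi_k$ from Lemma \ref{decomp} for binomial input. Let $E$ be the event $|\eta(B)-\lambda(B)|\le\sqrt n$ and put $\tilde\xi:=\hat\xi_{k_1}\one_E$. By Bernstein's inequality, $E^c$ has probability $O(\rho_{k_1})$ for both inputs. The lower bound on \eqref{density} shows that, for Poisson input,
$$
\E|\tilde\xi|^p\lesssim1,\qquad\Prob(\tilde\xi\ne0)\lesssim h,\qquad\Prob(\tilde\xi\ne\hat\xi_k)\lesssim\rho_k\quad(k\le k_1).
$$
So $\tilde\xi$ satisfies \eqref{mom} and \eqref{stab} for $\cP_n$, and Lemma \ref{decomp} represents $F:=\sum_x\tilde\xi(x,\eta)$ as required. Under $\Prob'$, the difference $\xi-\tilde\xi$ is bounded in $L^p$ and is non-zero with probability $O(\min\{h,\rho_{k_1}\})$. For $q=1,2$, H\"older's inequality and \eqref{expo} give
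$$
\E'|\xi-\tilde\xi|^q\lesssim wv_{k_1}^{-1-\delta-b\delta}\lesssim wn^{-1-\delta}.
$$
It remains to integrate over $x$, using $(H-F)^2\le n\sum_x(\xi-\tilde\xi)^2$ for the second bound.
\end{proof}

\begin{lemm}\label{moments}
Let $F$ be regular for $\cP_n$ with levels at most $k_1$. Put $c_F:=\Cov(F,|\eta|)/n$ and $\sigma_F^2:=\Var(F-c_F|\eta|)=\Var F-nc_F^2$. Then
$$
|c_F|\lesssim I/n,\qquad|\E'F-\E F|\lesssim In^{-(1+\delta)/2},\qquad|\Var'F-\sigma_F^2|\lesssim In^{-\delta/2}.
$$
\end{lemm}

\begin{proof}
Write $\Xi=\Xi_F$. By \eqref{indep},
\begin{equation}\label{cF}
nc_F=\E\int(\eta(B_i)-\lambda(B_i))\,\Xi(di),
\end{equation}
which is $O(I)$ by \eqref{one}. For $|u|\le\pi$ put $z:=e^{\ii u}-1$, $R:=e^{n(1-\cos u)/4}$ and $t_A:=\exp(\ii u\eta(A)-\lambda(A)z)$. If $f$ depends only on $\eta\cap A$, then $\E[fe^{\ii u|\eta|}]=e^{nz}\E[ft_A]$. We have $|t_A|=e^{\lambda(A)(1-\cos u)}\geq1$ and, with $Q_A:=|u|(\eta(A)+\lambda(A))$,
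$$
|t_A-1|\lesssim|t_A|Q_A^\delta,\qquad|t_A-1-z(\eta(A)-\lambda(A))|\lesssim|t_A|Q_A^{1+\delta}.
$$
Let $\mathfrak m(di):=\E[t_{B_i}\Xi(di)]=\E[(t_{B_i}-1)\Xi(di)]$. As $|t_{B_i}|\le R$, the Mecke formula, \eqref{cF} and \eqref{one} give
$$
e^{-nz}\,\E\big[\bar Fe^{\ii u|\eta|}\big]=\mathfrak m(\II)=nc_Fz+O(I|u|^{1+\delta}R).
$$
In the second moment, the contribution of a pair $i\not\sim j$ factorizes. Hence
\begin{align*}
e^{-nz}\,\E\big[\bar F^2e^{\ii u|\eta|}\big]&=\mathfrak m(\II)^2+\iint_{i\sim j}\big(\E[t_{B_i\cup B_j}\Xi(di)\Xi(dj)]-\mathfrak m(di)\mathfrak m(dj)\big)\\
&=n^2c_F^2z^2+\Var F+O\big((I^2|u|^{2+\delta}+I|u|^\delta)R^2\big).
\end{align*}
Here we used \eqref{two} with $m=\delta$ and, for the product $\mathfrak m\otimes\mathfrak m$, also $\E\Theta_F\le2\Theta_F$.

By \eqref{bartlett}, $\E'\bar F$ and $\E'\bar F^2$ are the integrals of these two expressions against the kernel $e^{nz-\ii nu}/(2\pi\Prob(|\eta|=n))$. The functions $1,z,z^2$ have integrals $1,0,-1/n$ against it, as one sees from the Poisson probabilities at $n$, $n-1$ and $n-2$. The modulus of the kernel times $R^2$ is $O(\sqrt ne^{-cnu^2})$. Since $I\le n$, the assertions follow.
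\end{proof}

\subsection{Reduction to a finite range}

Let $\sigma^2$ be the variance of $H$ for the input under consideration, and put
$$
L:=\chi(\sigma)I/\sigma^{2+\delta}.
$$
In the Poisson case, let $F=H$ be decomposed as in Lemma \ref{decomp}, and set $c_F:=0$ and $\sigma_F^2:=\Var F$. In this case all terms below containing $n$, $u$, $|\eta|$ or $\Theta_1$ are to be omitted. In the binomial case take $F$ from Lemma \ref{transfer}.

We have $\sigma^2\lesssim I$. This follows from \eqref{two} in the Poisson case, and from Lemmas \ref{transfer} and \ref{moments} for large $n$. For bounded $n$ it follows from $H^2\le n\sum_x\xi^2$. Consequently $L\gtrsim\sigma^{-\delta}$ and $n\gtrsim\sigma^2$. Since \eqref{bound} is trivial otherwise, we may assume that $L$ is smaller than any given constant. Then $\sigma$ and $n$ are large.

Choose $k_0$ with $v_{k_0}\asymp\sigma^{3/2}$ and put $\Delta:=r_{k_0}$. In the binomial case $k_0<k_1$. Call $x$ \emph{thin} if $\lambda(B(x,\Delta))<\rho_{k_0}$, and \emph{fat} otherwise. For thin $x$, replace $\zeta_0(x,\eta)$ by $\sum_{k\le k_0}\zeta_k(x,\{x\})$, replace $\zeta_1,\dots,\zeta_{k_0}$ by zero, and add the resulting difference to $\zeta_{k_0+1}$. This does not change $F$. It also preserves \eqref{reg}, because $x$ is alone in $B(x,\Delta)$ with probability at least $\max\{e^{-1},1-\rho_{k_0}\}$, independently of its mark.

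Let $F_0$ consist of the levels $k\le k_0$ of this new representation. By \eqref{one}, \eqref{two} and \eqref{cF},
$$
\E|F-F_0|\lesssim Iv_{k_0}^{-1-\delta}\lesssim I\sigma^{-1-2\delta},\qquad|\sigma_F^2-\sigma_{F_0}^2|\lesssim Iv_{k_0}^{-\delta}\lesssim L\sigma^2 .
$$
The first bound also holds for $\E'$, because the density \eqref{density} is bounded. Since $I\gtrsim\sigma^2$, we have $I\sigma^{-1-2\delta}\lesssim L^2\sigma$, and in the binomial case $\sqrt In^{-\delta/2}\lesssim L\sigma$. Together with Lemmas \ref{transfer} and \ref{moments}, this gives the following for the input under consideration:
\begin{itemize}
\item $|H-F_0|$ has mean $O(L^2\sigma)$, so it is at most $L\sigma$ outside an event of probability $O(L)$;
\item the mean of $H$ is $\E F_0+O(L\sigma)$, and $\sigma=\sigma_{F_0}+O(L\sigma)$.
\end{itemize}
A shift or a relative change of scale of size $O(L)$ changes the normal distribution function by $O(L)$. From now on we write $F$ for $F_0$. It remains to prove that, for the input under consideration,
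\begin{equation}\label{goal}
d_K(\widehat F,N)\lesssim L,\qquad\widehat F:=\frac{F-\E F-c_F(|\eta|-n)}{\sigma_F},
\end{equation}
where $\sigma_F\asymp\sigma$.

\subsection{Cells and blocks}

Take a maximal set of fat points with mutual distances greater than $2\Delta$. The balls $B(z,\Delta)$ around its points $z$ are disjoint and have measure at least $\Delta^{-a}$, so the set is countable. Partition the union $\XX_1$ of the balls $B(z,3\Delta)$ into \emph{cells}, one within each ball. For fat $x$ we have $B(x,\Delta)\subset\XX_1$, and the score of a thin point depends on no other point.

Partition $\XX\setminus\XX_1$ into countably many cells of measure at most one. Redefine the distance to be zero within each of these cells, and infinite between such a cell and its complement. Then $F$ is still a regular local sum, and the growth bound holds for $r\ge1$ with $\kappa+1$ in place of $\kappa$. So Lemmas \ref{lyap} and \ref{expand} still apply. We now have a countable partition $\mathcal W$ of $\XX$ into cells of diameter at most $6\Delta$. By comparing volumes, a ball of radius $r\ge\Delta$ meets $O(r^\gamma\Delta^a)$ cells.

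\begin{lemm}\label{carve}
Let $\nu$ be a summable non-negative weight on a family of cells, extended additively to their unions. There are finitely many unions $U_m$ of cells from the family, called blocks, with diameters $O(\Delta\log\Delta)$ and mutual distances at least $14\Delta$, that together carry at least one third of the total weight.
\end{lemm}

\begin{proof}
Choose a remaining cell $W$ of maximal positive weight and a point $x\in W$. Let $A_j$ be the union of the remaining cells that meet $B(x,20j\Delta)$. Then $\nu(W)\le\nu(A_j)\lesssim((j+1)\Delta)^\gamma\Delta^a\nu(W)$. Hence $\nu(A_{j+1})\le2\nu(A_j)$ for some $j\lesssim\log\Delta$. Declare $A_j$ a block, delete $A_{j+1}$ and repeat. The remaining cells are at distance at least $14\Delta$ from $A_j$. By summability, every cell of positive weight is eventually deleted. So the blocks carry at least half of the weight, and finitely many of them carry a third.
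\end{proof}

Put $V:=\sigma^{7/4}$. Every ball of radius $O(\Delta\log\Delta)$ has measure $O(V)$. For $t\in\mathbb R$ and $|u|\le\pi$ let
$$
S:=t\widehat F+u(|\eta|-n),\qquad\Sigma^2:=\Var S=t^2+nu^2 .
$$

\begin{lemm}\label{decay}
There are constants $c_0,c>0$ such that the following holds for $|t|\le c_0/L$. If $G$ is integrable and depends only on the points in a ball $A$ of radius $11\Delta$, then
$$
\big|\E[Ge^{\ii S}]\big|\le\psi(t,u)\,\E|G|,\qquad\psi(t,u):=e^{-c(t^2+nu^2)}+e^{-c(\sigma^2+nu^2)/V}.
$$
\end{lemm}

\begin{proof}
Up to an additive constant, $S=\tau F+u'|\eta|$ with $\tau:=t/\sigma_F$ and $u':=u-c_F\tau$. We have $|\tau|\lesssim c_0$, $|c_F|\lesssim1$ and $\tau^2+u^2\lesssim\Sigma^2/\sigma^2$. We may assume $\Sigma>0$.

\emph{Step 1: factorization.} Let $U_m$ be blocks from Lemma \ref{carve} for the family of cells at distance greater than $10\Delta$ from $A$. The weights are chosen below. Let $U_m^+$ be the union of the cells at distance at most $2\Delta$ from $U_m$. The sets $U_m^+$ and $A$ are pairwise disjoint, and $\lambda(U_m^+)\lesssim V$. Put
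$$
\varphi_m:=\big|\E[e^{\ii S}\mid\eta\cap U_m^c]\big|.
$$
No ball $B(x,\Delta)$ meets two blocks. Therefore the conditional expectation of $e^{\ii S}$ given the points outside all blocks has modulus $\prod_m\varphi_m$. The terms of $S$ whose balls miss $U_m$ do not affect $\varphi_m$, so $\varphi_m$ is a function of $\eta\cap U_m^+$. Hence $G$ and the $\varphi_m$ are independent, and
\begin{equation}\label{product}
\big|\E[Ge^{\ii S}]\big|\le\E|G|\prod_m(\E\varphi_m^2)^{1/2}.
\end{equation}

\emph{Step 2: $|u|\le c_1$, for a small constant $c_1$.} Enumerate the cells and reveal $\eta$ one cell at a time. Let $\nu(W)$ be the variance of the martingale increment of $S$ at the cell $W$. Then $\nu(\XX)=\Sigma^2$. If $U$ is a union of cells, the increments of $\E[S\mid\eta\cap U^c]$ vanish at the cells in $U$. Therefore
\begin{equation}\label{nu}
\nu(U)\le\E\Var(S\mid\eta\cap U^c)\le\Var S_{A'}\lesssim(\tau^2+u^2)\lambda(A')
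\end{equation}
for every measurable $A'$ containing all points within distance $\Delta$ of $U$; the last step is \eqref{varA}. In particular, the cells excluded in Step 1 have weight $O(\Sigma^2V/\sigma^2)$, which is at most $\Sigma^2/4$. So $\sum_m\nu(U_m)\ge\Sigma^2/4$.

Let $\eta^U$ arise from $\eta$ by replacing its points in $U$ by those of an independent copy $\eta'$. Put $D_m:=S(\eta)-S(\eta^{U_m})$ and $s_m^2:=\Var D_m$. Then $\E D_m=0$, $\E\varphi_m^2=\E e^{\ii D_m}$ and $s_m^2=2\E\Var(S\mid\eta\cap U_m^c)$. By \eqref{nu},
\begin{equation}\label{sm}
\sum_ms_m^2\ge\Sigma^2/2,\qquad s_m^2\lesssim(\tau^2+u^2)V .
\end{equation}

Each $D_m$ is a local sum over the Poisson process $\eta+\eta'$, with the origin of a point as an extra mark. Its terms are the differences of the terms of $S(\eta)$ and $S(\eta^{U_m})$, and they vanish outside $U_m^+$. With $U=\bigcup_mU_m$ we have $\sum_m\Theta_{D_m}\le|\tau|\Theta_{F(\eta)-F(\eta^U)}+|u'|\Theta_1$. The local sum $F(\eta)-F(\eta^U)$ is regular, since $\eta^U$ has the law of $\eta$. Put $\Lambda_m:=\Lambda(\Theta_{D_m})$. The functional $\Lambda$ is monotone and superadditive, so \eqref{three} and $n|c_F|^{2+\delta}\lesssim I$ give
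$$
\sum_m\Lambda_m\lesssim I|\tau|^{2+\delta}\chi(1/|\tau|)+n|u|^{2+\delta}\lesssim L(1+|t|)t^2+n|u|^{2+\delta}\le(L+c_0+c_1^\delta)\Sigma^2 .
$$

Apply Lemma \ref{expand} to $D_m$ and $yD_m$, $0\le y\le1$. It shows that $f(y):=\E e^{\ii yD_m}$ satisfies $|f'(y)+s_m^2yf(y)|\le C_1y\Lambda_m$ for some constant $C_1$. For $s_m>0$, solving this differential inequality gives
$$
\big|f(1)-e^{-s_m^2/2}\big|\le C_1\Lambda_m\,\frac{1-e^{-s_m^2/2}}{s_m^2}.
$$
Call $m$ good if $2C_1\Lambda_m<s_m^2$. For good $m$,
$$
\E\varphi_m^2\le\tfrac12\big(1+e^{-s_m^2/2}\big)\le e^{-c\min\{s_m^2,1\}}.
$$
If $L$, $c_0$ and $c_1$ are small, the sum of $s_m^2$ over the other indices is at most $\Sigma^2/4$. By \eqref{sm},
$$
\sum_{m\text{ good}}\min\{s_m^2,1\}\gtrsim\min\Big\{\Sigma^2,\frac{\Sigma^2}{(\tau^2+u^2)V}\Big\}\gtrsim\min\Big\{\Sigma^2,\frac{\sigma^2+nu^2}{V}\Big\},
$$
where we used $\tau^2+u^2\lesssim\min\{1,\Sigma^2/\sigma^2\}$. Now \eqref{product} gives the assertion. This finishes the Poisson case.

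\emph{Step 3: $c_1<|u|\le\pi$.} Take $\nu=\lambda$, so that $\sum_m\lambda(U_m)\ge n/4$. After decreasing $c_0$, we have $|e^{\ii u'}-1|\ge c_2>0$, where $c_2$ depends only on $c_1$. Let $D_yf:=f(\eta\cup\{y\})-f(\eta)$; integrals over $y$ include its mark. The Mecke formula and \eqref{one} give
$$
\int\E|D_yF|\,\lambda(dy)\lesssim\E\int\sN_i\,\Theta_F(di)\lesssim n .
$$
The Fock space isometry \cite[Chapter 18]{LP} implies that $\E|f-\E f|^2\ge\int|\E D_yf|^2\lambda(dy)$ for bounded Poisson functionals $f$. Apply it to $f=e^{\ii S}$, conditionally on $\eta\cap U_m^c$. The left-hand side is $1-\varphi_m^2$, and $|D_yf-(e^{\ii u'}-1)f|\le|\tau D_yF|$. Taking expectations, we obtain
$$
1-\E\varphi_m^2\ge c_2^2\lambda(U_m)\,\E\varphi_m^2-2c_2|\tau|e_m,\qquad e_m:=\int_{U_m}\E|D_yF|\,\lambda(dy).
$$
Now call $m$ good if $4|\tau|e_m\le c_2\lambda(U_m)$. For good $m$,
$$
\E\varphi_m^2\le\frac{1+c_2^2\lambda(U_m)/2}{1+c_2^2\lambda(U_m)}\le e^{-c\min\{\lambda(U_m),1\}}.
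$$
The other blocks have total measure $O(|\tau|n/c_2)$, which is at most $n/8$ if $c_0$ is small. Since $\lambda(U_m)\lesssim V$, the product in \eqref{product} is at most $e^{-cn/V}$. This suffices because $\sigma^2+nu^2\lesssim n$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal}. Put $\Theta:=(\Theta_F+|c_F|\Theta_1)/\sigma+\Theta_1/\sqrt n$. By \eqref{three},
$$
\Lambda(\Theta)\lesssim L+n(|c_F|/\sigma)^{2+\delta}+n^{-\delta/2}\lesssim L .
$$
Moreover $|\Xi_{\widehat F}|\lesssim\Theta$, $|\Xi_S|\lesssim\Sigma\Theta$ and $\Cov(\widehat F,S)=t$. Apply Lemma \ref{expand} with the partition into cells. Each $G_W$ depends only on the points in a ball of radius $11\Delta$. By Lemma \ref{decay}, the function $\Phi(t,u):=\E e^{\ii S}$ satisfies
\begin{equation}\label{ode}
|\partial_t\Phi(t,u)+t\Phi(t,u)|\lesssim L(1+t^2+nu^2)\psi(t,u),\qquad|t|\le T:=c_0/L .
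\end{equation}
Let $\phi$ be the characteristic function of $\widehat F$ for the input under consideration. In the Poisson case $\phi(t)=\Phi(t,0)$. In the binomial case we integrate \eqref{ode} over $u$, using \eqref{bartlett}. Since $T\lesssim\sigma$ and $\sigma^2/V=\sigma^{1/4}$, in both cases
$$
|\phi'(t)+t\phi(t)|\lesssim L\big(e^{-ct^2}+(1+t^2)V^{3/2}e^{-c\sigma^2/V}\big)\lesssim L\big(e^{-ct^2}+\sigma^{-1}\big),\qquad|t|\le T .
$$
Multiplying by $e^{t^2/2}$ and integrating gives $|\phi(t)-e^{-t^2/2}|\lesssim L|t|(e^{-ct^2}+\sigma^{-1})$. By Esseen's smoothing inequality,
$$
d_K(\widehat F,N)\lesssim\int_{-T}^T\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac1T\lesssim L+\frac{LT}{\sigma}\lesssim L .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
We use the rescaled metric. Let $B=B(x,r)$ and let $R$ be the radius of stabilization at $x$. We claim that
\begin{equation}\label{claim}
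\Prob(\xi_x\ne\xi'_{x,r})\le4\int_{B^c}\Prob(R\ge\dd(x,y))\,\lambda(dy).
\end{equation}
For Poisson input, apply the Poincar\'e inequality $\E|f-\E f|^2\le\int\E|D_yf|^2\lambda(dy)$ (see \cite[Chapter 18]{LP}) to $f=e^{\ii t\xi_x}$, conditionally on $\F_{x,r}$. Inserting $y$ changes $\xi_x$ only if $R\ge\dd(x,y)$. So $\E[1-\cos(t(\xi_x-\xi'_{x,r}))]$ is bounded by the right-hand side of \eqref{claim}. Averaging over $t\in[0,T]$ and letting $T\to\infty$ proves the claim.

For binomial input, resample the points outside $B$ one at a time. Each intermediate sample has the law of $\X_{n-1}$. A step changes the score only if deleting the old point or the new point does. Write $\X_{n-1}$ as the union of $\X_{n-8}$ and seven further points, one of which is the deleted point $y$. The deletion has no effect unless $R\ge\dd(x,y)$, and a union bound gives \eqref{claim}.

Summing over dyadic annuli, we deduce \eqref{stab} for every $a>0$ from \eqref{claim}, \eqref{growth} and exponential stabilization. Part (a) follows from Theorem \ref{main} with $a$ large.

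The hypotheses in (b) imply \eqref{growth}, \eqref{mom} with $p=4$, and $h(x)\le C_K\exp(-c_K\dd(x,K)^{\alpha_K})$. In the binomial case one integrates out the seven inserted points to see this. The integrand defining $I_{K,s}$ in \cite{LSY} is at least $\exp(-c_K\dd(x,K)^\alpha/144)$ for some $\alpha\le\alpha_K$. Hence $I_{1/5}\le CI_{K,s}$, and (a) applies with $\delta=1$ and $\theta=1/5$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

If $\delta_*>1$, let the score of a point be its mark, a uniform random sign. Then $H$ is integer-valued and centered with variance $s$. So $\widehat H$ avoids the interval $(0,s^{-1/2})$, which proves the claim.

In all other cases we use one construction, in which $v_k,\rho_k,g_k$ are new parameters indexed by $0\le k<\ell$. A point $x$ carries a standard Gaussian mark $G_x$. Independently for each $k$, it is also marked \emph{$k$-red} with probability $\beta_k:=v_k^{-1}\log(1/\rho_k)$. For each $k$, fix $\Theta(s/v_k)$ disjoint cubes of volume $v_k/s$ in $\XX$. Such a $k$-cube is \emph{active} if it contains no $k$-red point. Define
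$$
\xi_s(x,\eta):=G_x+\sum_{k<\ell}g_k\one\{x\text{ lies in an active $k$-cube}\},
$$
and put $y_k:=g_kv_k/\sqrt s$, $\varepsilon_k:=s\rho_k/v_k$ and $\varepsilon:=\sum_k\varepsilon_k$.

\smallskip\noindent\emph{Parameters for (a).} Let $b=a/(dp)$, so that $1+a/d=(2+\delta_*)(1+b)$. Take $\ell=1$ if $\delta_*<1$. If $\delta_*=1$, take the largest $\ell$ with $2^{\ell(1+a/d)}\le s^{1/6}$. Put
$$
v_k:=2^{-k}s^{1/(2+2b)},\qquad\rho_k:=v_k^{-a/d},\qquad g_k:=(\ell\rho_k)^{-1/p}.
$$
Then $y_k=\ell^{-1/p}2^{-k(1+b)}\le1$ and $\varepsilon_k=s^{-\delta_*/2}2^{k(1+a/d)}$. Hence $\sum_k\varepsilon_ky_k^3\asymp\mathcal R(s)$ and $\varepsilon^2+s^{-1/2}=o(\mathcal R(s))$. All $v_k$ exceed a fixed power of $s$, so $\beta_k\to0$.

\smallskip\noindent\emph{Parameters for (b).} Take $\ell=1$, $\rho_0:=e^{-v_0/2}$ and $g_0:=\rho_0^{-1/p}$, where $v_0\asymp\log s$ is determined by $y_0=1$. Then $\beta_0=1/2$ and $\varepsilon_0=s^{1-p/2}v_0^{p-1}$. Again $\varepsilon^2+s^{-1/2}=o(\varepsilon_0y_0^3)$.

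\smallskip
We record three facts, valid for both inputs. First, a $k$-cube $Q$ is active with probability $(1+o(1))\rho_k$, because $(\beta_kv_k)^2=o(s)$. Second, given that $Q$ is active, $\eta(Q)$ is Poisson or binomial with mean $(1+o(1))(1-\beta_k)v_k$. So $\eta(Q)/v_k-(1-\beta_k)\to0$ in $L^3$, uniformly in $k$. Third, distinct cubes $Q,Q'$ of levels $k,k'$ are both active with probability $O(\rho_k\rho_{k'})$. Indeed, cubes of the same level are disjoint, and for $k\ne k'$ the two forbidden sets of marked points overlap in intensity at most $\beta_k\beta_{k'}\min\{v_k,v_{k'}\}=o(1)$. Given that both are active, $\eta(Q)\eta(Q')$ has mean $O(v_kv_{k'})$.

We now check the hypotheses. As the $g_k$ form a geometric sequence, $\E|\xi_x|^p\lesssim1+\sum_kg_k^p\rho_k\lesssim1$. Inserted points can only deactivate cubes. In case (a), the levels whose cubes have diameter at most $s^{-1/d}r$ contribute an $\F_{x,r}$-measurable term. The other levels contribute zero except with probability $O(\sum_{k:\,v_k\gtrsim r^d}\rho_k)=O(r^{-a})$. This gives \eqref{stab}. In case (b), let $R$ be the distance from $x$ to the nearest red point in its cube, or the diameter of the cube if there is none. Let $R=0$ outside the cubes. This is a radius of stabilization, and $\Prob(R\ge r)\le e^{-csr^d}$.

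For a $k$-cube $Q$ put $V_Q:=g_k\eta(Q)\one\{Q\text{ active}\}/\sqrt s$, and let $V:=\sum_QV_Q$. Then $H=\sum_xG_x+\sqrt sV$ and $\Var H=s(1+\Var V)$. By the three facts above,
$$
\Prob(V\ne0)+\E V+\E V^2\lesssim\varepsilon,\qquad\sum_{Q\ne Q'}\E V_QV_{Q'}\lesssim\varepsilon^2 .
$$
In particular $\Var H=\Theta(s)$. Let $\Psi(y):=\Prob(N+y>4)$, so that $\Psi''(0)=4\Psi'(0)$. Given everything except the Gaussian marks, $\sum_xG_x$ is normal with variance $|\eta|$. Replacing this variance by $s$ changes probabilities by $O(\E||\eta|/s-1|)=O(s^{-1/2})$. Thus
$$
\Prob(\widehat H>4)=\E\Psi(V-z)+O(s^{-1/2}),
$$
where
$$
z:=\E V+4\sqrt{1+\Var V}-4=\E V+2\E V^2+O(\varepsilon^2).
$$
Put $f(y):=\Psi(y)-\Psi(0)-\Psi'(0)y-\Psi''(0)y^2/2$. Taylor's formula and $\E\Psi'(V)=\Psi'(0)+O(\varepsilon)$ give
$$
\Prob(\widehat H>4)-\Prob(N>4)=\E f(V)+O(\varepsilon^2+s^{-1/2})=\sum_Q\E f(V_Q)+O(\varepsilon^2+s^{-1/2}).
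$$
The second equality holds because $f(0)=0$ and $f''$ is bounded, so that $|f(V)-\sum_Qf(V_Q)|\lesssim\sum_{Q\ne Q'}V_QV_{Q'}$.

The third derivative of $f$ is bounded, and it is positive on $[0,2]$. So $|f(y)|\lesssim y^3$ for $y\ge0$, and $f(y)\gtrsim y^3$ on $[0,2]$. Since $y_k\le1$, the first two facts give $\E f(V_Q)\gtrsim\rho_ky_k^3$ for each $k$-cube and all large $s$. Summing over the cubes, we find that
$$
d_K(\widehat H,N)\ge c\sum_k\varepsilon_ky_k^3-O(\varepsilon^2+s^{-1/2}),
$$
which proves both parts. \qed

\section{Application}\label{sec:appl}

We illustrate the results with heavy-tailed scores. Let $\Q$ be a probability measure on $[0,1]^d$ whose density is bounded away from zero and infinity. For $q\in(0,d/2)$ let
$$
\xi_s(x,\eta):=\big(s^{1/d}\dd(x,\eta\setminus\{x\})\big)^{-q},
$$
with the value zero if $x$ is the only point. Then $H$ is the rescaled total weight of the directed nearest neighbor graph, in which an edge of length $l$ has weight $l^{-q}$. Poisson functionals of this kind are studied in \cite{Tr}. The moment condition of \cite{LSY} fails for every $q>0$, since an inserted point may be arbitrarily close to $x$.

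\begin{theo}
Let the input be Poisson or binomial, and let $\delta\in(0,1]$ with $\delta<d/q-2$. Then $d_K(\widehat H,N)\le Cs/(\Var H)^{1+\delta/2}$. In particular, if $q<d/3$ and $\Var H=\Omega(s)$, then $d_K(\widehat H,N)=O(s^{-1/2})$.
\end{theo}

\begin{proof}
The rescaled nearest neighbor distance is at most $r$ with probability $O(r^d)$, so \eqref{mom} holds for all $p<d/q$. The score is determined by the points in $B(x,s^{-1/d}r)$ as soon as this ball contains a second point or covers $\XX$. This fails with probability $O(e^{-cr^d})$, so \eqref{stab} holds for all $a$. Now apply Theorem \ref{main} with $\theta=0$, $2+\delta<p<d/q$ and $a$ large.
\end{proof}

\end{document}
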